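# Universal bound on the maximal Lyapunov exponent of the α-XY model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The α-XY model describes $N$ classical rotators on a $d$-dimensional lattice, with couplings decaying as $r^{-\alpha}$. For $\alpha<d$, simulations and approximate theories indicate that above the critical energy its maximal Lyapunov exponent vanishes as a power of $N$. We prove, from the exact equations of motion and in the whole paramagnetic phase, that $\lambda_{max}\le N^{-\kappa+o(1)}$ with $\kappa=\min\{1/3,(1-\alpha/d)/2\}$. We also prove that $N^{\kappa+o(1)}$ is exactly the time scale on which the tangent flow departs from that of free rotators. For $\alpha/d>1/3$ this scale is shorter than the Lyapunov time predicted by the existing theories, and it is set by resonant pairs of neighbours. The upper bound holds for infinite times, while the matching lower bounds concern finite times.

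## 1 Introduction

The use of equilibrium ensembles for an isolated system is usually justified by the instability of its trajectories. Long-range forces put this argument under strain. In a homogeneous phase the force on a particle is an average of many terms of either sign, so the instability may fade as the system grows.

The standard setting for this question is the Hamiltonian Mean-Field (HMF) model of Antoni and Ruffo [1], together with its lattice extension, the α-XY model of Anteneodo and Tsallis [2]. Giansanti, Moroni and Campa [3,4] showed that for $\alpha<d$ the two models have the same thermodynamics, with a transition at energy density $U_c=3/4$. Above $U_c$ they found numerically that $\lambda_{max}$ decays as a power of $N$, with an exponent depending only on $\alpha/d$ [3,5]. They conjectured that the limit of $\lambda_{max}$ is independent of $\alpha$, and asked for a theory of the exponent.

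For the HMF model the value $1/3$ had been obtained by Latora, Rapisarda and Ruffo [6] and by Firpo [7]. Firpo and Ruffo [8] then predicted

$$\kappa_{FR}=\min\{1/3,\ 2(1-\alpha/d)/3\},\tag{1}$$

and Anteneodo and Vallejos recovered this law from random matrices [9] and from a truncated cumulant expansion [10]. All these calculations replace the tangent dynamics by a stochastic approximation. We know of no earlier proof that $\lambda_{max}\to0$, even for $\alpha=0$. A bound through the norm of the Hessian cannot give one, because that norm stays of order one.

Rigorous work on mean-field dynamics has addressed other quantities. The Vlasov approximation of Braun and Hepp [11] was extended to times $N^{1/8}$ near stable states by Caglioti and Rousset [12]. Duerinckx and Saint-Raymond [13] derived its first correction on times $N^r$ with $r<1/18$. For one tagged particle in an otherwise free gas, Bodineau and Le Bris [14] singled out the scale $N^{1/3}$ and approached it through estimates of time-integrated forces.

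Here we treat the fully interacting system and obtain the exponent

$$\kappa=\min\Big\{\frac13,\ \frac12\Big(1-\frac\alpha d\Big)\Big\}.\tag{2}$$

Our main result is the following. *Let $0\le\alpha<d$. In the microcanonical ensemble at any $U>3/4$, and in the canonical ensemble at any inverse temperature $0<\beta<2$,*

$$\mathrm{Prob}\big(\lambda_{max}>N^{-\kappa+\varepsilon}\big)\le N^{-D}\tag{3}$$

*for all $\varepsilon,D>0$ and all sufficiently large $N$.* In particular, the conjecture of [3] holds above $U_c$.

The proof draws on several earlier ideas. The section on thermodynamics uses the local Ward identities of Aizenman and Simon [15] to obtain a Gaussian bound of a known type [16]. In the section on dynamics, where (3) is proved, we carry a tree expansion to high finite order, as Deng and Hani did for waves [17], and estimate lattice sums by Hepp's sectors [18]. The section on resonances shows that (2) is the exact exponent of the finite-time problem. That local resonances produce rates proportional to the square root of the coupling is known from the study of short-range lattices by Mulansky, Ahnert, Pikovsky and Shepelyansky [19].

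## 2 Thermodynamics

We first fix the notation and derive the equilibrium estimates needed for the dynamics.

### 2.1 Definition of the model

On a periodic cubic lattice of $N$ sites, with nearest-image distances $r_{ij}$, let

$$H=\frac12\sum_ip_i^2+V,\qquad V=\frac12\sum_{i,j}J_{ij}\,[1-\cos(\theta_i-\theta_j)],\tag{4}$$

where $J_{ii}=0$, $J_{ij}=1/(\tilde Nr_{ij}^\alpha)$ and $\tilde N=\sum_{j\ne i}r_{ij}^{-\alpha}\asymp N^{1-\alpha/d}$. The matrix $J$ is symmetric and its rows sum to one. With spins $m_j=e^{\mathrm i\theta_j}$ and local fields $h_i=\sum_jJ_{ij}m_j$, the equations of motion are $\ddot\theta_i=\mathrm{Im}(h_i\bar m_i)$.

Put $a=\max(\alpha/d,1/3)=1-2\kappa$ and $\rho_{ij}=(1+r_{ij})^d\le CN$. For $i\ne j$ we have $c/N\le J_{ij}\le CN^{-1}(N/\rho_{ij})^{\alpha/d}$. Hence

$$J_{ij}\le CN^{-2\kappa}\rho_{ij}^{-a},\qquad \sigma^2:=\sum_jJ_{ij}^2\le CN^{-\min(1,4\kappa)}\ln N\le CN^{-3\kappa}\ln N.\tag{5}$$

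Constants $c,C$ may depend on the order of a moment or of an expansion. They never depend on $N$, and they are uniform for $\beta$ in compact subsets of $(0,2)$.

Unless otherwise stated, probabilities and averages $\langle\cdot\rangle$ are canonical. The momenta are then independent of each other and of the angles, with Maxwell density $f$. An event has *overwhelming probability* if, for every $D$, its complement has probability $O(N^{-D})$. We write $X\prec x$ if, for every $\varepsilon'>0$, $X\le N^{\varepsilon'}x$ with overwhelming probability.

### 2.2 Correlations

For $\nu\in\mathbb Z^N$ let $\Gamma(\nu)=\langle e^{\mathrm i\nu\cdot\theta}\rangle$. Expanding the Boltzmann factor shows that $\Gamma\ge0$. Integration by parts in $\theta_j$ gives

$$\nu_j\Gamma(\nu)=\frac\beta2\sum_lJ_{jl}\big[\Gamma(\nu-\mathbf 1_j+\mathbf 1_l)-\Gamma(\nu+\mathbf 1_j-\mathbf 1_l)\big],\tag{6}$$

where $\mathbf 1_j$ is a coordinate vector.

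Consider $\phi(x)=\langle m_xm_{x_2}\cdots m_{x_q}\bar m_{y_1}\cdots\bar m_{y_q}\rangle$. If $x$ is none of the $y_b$, then $\nu_x\ge1$ and (6) gives $\phi(x)\le\frac\beta2(J\phi)(x)$. Therefore $\phi\le\frac\beta2J\phi+\sum_b\phi(y_b)\mathbf 1_{y_b}$ at all sites. The matrix $G=(1-\beta J/2)^{-1}$ has nonnegative entries, so $\phi(x)\le\sum_bG_{xy_b}\phi(y_b)$.

Each $\phi(y_b)$ is a correlation with one pair fewer. By induction the correlation is at most the permanent of $(G_{x_by_{b'}})$, where $x_1=x$. For any complex $c_j$ it follows that

$$\Big\langle\Big|\sum_jc_jm_j\Big|^{2q}\Big\rangle\le q!\,\Big(\frac{\sum_j|c_j|^2}{1-\beta/2}\Big)^q.\tag{7}$$

Now take a set $\Lambda$ containing a bounded number of sites, and condition on the other angles. Relative to uniform angles, the conditional density is

$$Z^{-1}\prod_{j\in\Lambda}(1+x_j)\prod_{j<l\in\Lambda}(1+y_{jl}).$$

Here $x_j=e^{\beta\mathrm{Re}(h_j^\Lambda\bar m_j)}-1$ with $h_j^\Lambda=\sum_{l\notin\Lambda}J_{jl}m_l$, and $y_{jl}=e^{\beta J_{jl}\cos(\theta_j-\theta_l)}-1$. Jensen's inequality gives $Z\ge1$.

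Suppose that $F(\theta)$ has zero Lebesgue mean in each $\theta_j$, $j\in\Lambda$. When the products are expanded, only terms involving every site of $\Lambda$ contribute to $\langle F\rangle$. Each such term is at most $C\prod_j(|h_j^\Lambda|+\max_{l\in\Lambda}J_{jl}^{1/2})$. Hölder's inequality and (7) yield

$$|\langle F\rangle|\le C\sup|F|\prod_{j\in\Lambda}\Big(\sigma+\max_{l\in\Lambda}J_{jl}^{1/2}\Big).\tag{8}$$

The same expansion shows that the marginal density on $\Lambda$ is uniformly $1+O(\sigma)$. Chebyshev's inequality then gives a *counting rule* for events attached to disjoint sites, or to disjoint pairs of sites. If their expected number for independent uniform angles diverges, then their actual number divided by that expectation tends to one in probability.

### 2.3 Energy distribution

Ginibre's inequality [20] states that, for plane rotators with nonnegative couplings, $\cos(\nu\cdot\theta)$ and $\cos(\nu'\cdot\theta)$ have nonnegative covariance. Thus $\partial_\beta\Gamma\ge0$.

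Put $\Gamma_{ij}=\Gamma(\mathbf 1_i-\mathbf 1_j)$. Differentiating (6) gives

$$\max_{ij}\partial_\beta\Gamma_{ij}\le\beta^{-1}+\frac\beta2\max_{ij}\partial_\beta\Gamma_{ij}.$$

Consequently $\mathrm{Var}\,V=\frac12\sum J_{ij}\partial_\beta\Gamma_{ij}\le CN$.

By (7), $\langle H\rangle/N=1/(2\beta)+1/2+O(\sigma)$. Given $U>3/4$, we can therefore choose $\beta_N\to1/(2U-1)<2$ such that $\langle H\rangle=NU$. The kinetic energy is independent of $V$. Its gamma density is at least $cN^{-1/2}$ within any fixed multiple of $\sqrt N$ from its mean. By Chebyshev's inequality for $V$, the canonical density $\pi_\beta$ of $H$ obeys

$$\pi_{\beta_N}(NU)\ge cN^{-1/2}.\tag{9}$$

## 3 Dynamics

### 3.1 The tangent flow

Let $z=(\theta,p)$ and $S(t)=\partial z(t)/\partial z(0)$. The exponent $\lambda_{max}=\lim_{t\to\infty}t^{-1}\ln\|S(t)\|$ exists almost surely by the subadditive ergodic theorem. We do not assume ergodicity.

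On a time interval of length $T$ the natural variables are $(\theta,Tp)$. Let $M(t)$ be the tangent matrix in these variables, and let $M_0(t)=\begin{pmatrix}1&t/T\\0&1\end{pmatrix}$ be that of free rotators. Define $\Delta(T)$ as the largest Euclidean norm of a row or column of $M(t)-M_0(t)$, for $0\le t\le T$.

Throughout this section we fix $0<\varepsilon\le\kappa/3$ and put

$$T=N^{\kappa-\varepsilon},\qquad\eta=N^{-3\varepsilon/2},$$

so that $1/T\le\eta$. We shall prove

$$\Delta(T)\prec\eta\tag{10}$$

and then deduce (3).

### 3.2 A rotator in an external field

For functions on $[0,T]$ define

$$|g|_\omega=T\sup_{t\le T}\Big|\int_0^tg(s)e^{-\mathrm i\omega s}ds\Big|,\qquad\|g\|=\sup_\omega|g|_\omega,\qquad\|b\|_1=\sup|b|+T\sup|\dot b|.$$

The last norm is submultiplicative. With $Ig(t)=\int_0^t(t-s)g(s)ds$, integration by parts gives

$$|bg|_\omega\le\|b\|_1|g|_\omega,\qquad\|Ig\|_1\le2|g|_0.\tag{11}$$

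Consider one rotator, starting from $z=(\theta,p)$ in a prescribed field $g(t)$. Write its angle as $\theta+pt+u(t)$ and its free spin as $\mu(t)=e^{\mathrm i(\theta+pt)}$. Then

$$u=I\,\mathrm{Im}(g\bar\mu e^{-\mathrm iu}).$$

Iteration gives $u=\sum_{k\ge1}u_k[g,\dots,g]$, with symmetric real-multilinear coefficients. By (11), the series is majorized by the solution $\hat u(x)$ of $\hat u=2xe^{\hat u}$, which is analytic at zero. Hence, with an absolute constant $C_0$,

$$\|u_k[g_1,\dots,g_k]\|_1\le C_0^k\prod_l|g_l|_p.\tag{12}$$

The coefficients of $e^{\pm\mathrm iu}$ obey the same bound. After enlarging $C_0$, so do the derivatives of all these coefficients under $\partial_\theta$ and $T^{-1}\partial_p$. Indeed, such a derivative multiplies one factor $\bar\mu$ by $-\mathrm i$ or by $-\mathrm it/T$.

Expand the spin as $\mu e^{\mathrm iu}=\sum_{k\ge0}\Phi_k(z)[g,\dots,g]$. Let $\mathsf E$ denote the average over $f(p)\,dz$, where $dz=dp\,d\theta/2\pi$. Then $\mathsf E\Phi_0=0$, and $\mathsf E\Phi_1$ is the operator

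$$Kg(t)=\frac12\int_0^ts\,e^{-s^2/2\beta}g(t-s)\,ds.$$

Its kernel is nonnegative and has integral $\beta/2$ on the half line, so $|Kg|_\omega\le\frac\beta2|g|_\omega$. An integration by parts also gives $\sup|Kg|\le C|g|_0$.

Set $\Psi_1=\Phi_1-K$, and $\Psi_k=\Phi_k$ for $k\neq1$. Thus $\mathsf E\Psi_0=\mathsf E\Psi_1=0$. With the notation

$$W(x)=1+\min(T,1/|x|),\qquad[g]_{p,\omega}=|g|_p+|g|_\omega+|g|_{2p-\omega},$$

we claim that

$$|\Psi_k(z)[g_1,\dots,g_k]|_\omega\le C\,T\,W(p-\omega)\prod_l[g_l]_{p,\omega},\tag{13}$$

$$|\mathsf E\Psi_k[g_1,\dots,g_k]|_\omega\le C\int dp\,e^{-|p|}\,W(p-\omega)\prod_l[g_l]_{p,\omega}.\tag{14}$$

The first bound follows from (11), (12) and $|\mu|_\omega\le2TW(p-\omega)$.

The second bound gains a factor $1/T$, which comes from Liouville's theorem. The driven motion preserves area, so $\int f(p+\dot u)\mu e^{\mathrm iu}dz=0$. Therefore

$$\mathsf E(\mu e^{\mathrm iu})=\int[f(p)-f(p+\dot u)]\,\mu e^{\mathrm iu}\,dz.$$

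We may differentiate under the integral in the amplitude of $g$, since the derivatives of $u$ and $\dot u$ are bounded uniformly in $z$. This shows that $\mathsf E\Phi_k$ is a finite combination of terms

$$\int f^{(r)}(p)\,\dot w_1\cdots\dot w_r\,b\,\mu\,dz,\qquad r\ge1.$$

The $w$'s are coefficients of $u$, the factor $b$ is a coefficient of $e^{\mathrm iu}$, and each $g_l$ occurs once. Taking absolute values in time gives

$$|\dot w_1\cdots\dot w_rb\mu|_\omega\le CT^{2-r}\prod_l|g_l|_p,$$

which suffices for $r\ge2$. For $r=1$ we also integrate $e^{\mathrm i(p-\omega)s}$ by parts, obtaining

$$|p-\omega|\,|\dot wb\mu|_\omega\le\|b\|_1\big(\|w\|_1+|\ddot w|_{\omega-p}\big).$$

Now $\ddot w$ is a combination of terms $\mathrm{Im}(g_l\bar\mu b')$, with $b'$ a coefficient of $e^{-\mathrm iu}$. Moreover $|g\bar\mu|_{\omega-p}=|g|_\omega$ and $|\bar g\mu|_{\omega-p}=|g|_{2p-\omega}$. The right side is thus at most $C\prod_l[g_l]_{p,\omega}$. Since $|f^{(r)}(p)|\le Ce^{-|p|}$, this proves (14).

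The maps $\partial_\theta\Psi_k$ and $T^{-1}\partial_p\Psi_k$ also satisfy (13). The first has zero mean. The second has mean $-T^{-1}\int f'\Phi_k\,dz$. The argument above, with $f'$ in place of $f$, shows that this mean satisfies (14) with an additional factor $1/T$.

### 3.3 Tree expansion

Since $\beta/2<1$, the mean linear response can be summed to all orders. Define

$$\mathcal J_{ij}=\sum_{n\ge0}(J^{n+1})_{ij}K^n,\qquad\text{so that}\qquad|\mathcal J_{ij}g|_\omega\le R_{ij}|g|_\omega,\quad R=JG.$$

A path of $k$ steps from $i$ to $j$ has a step of length at least $r_{ij}/k$. Bounding that step by (5) and summing over the others gives $(J^k)_{ij}\le Ck^{d+1}N^{-2\kappa}\rho_{ij}^{-a}$. For $k\ge2$, the Schwarz inequality gives $(J^k)_{ij}\le\sigma^2$. Hence

$$R_{ij}\le CN^{-2\kappa}\rho_{ij}^{-a},\qquad R_{ij}-J_{ij}\le C\sigma^2,\qquad\sum_jR_{ij}^2\le C\sigma^2.\tag{15}$$

The self-consistency condition $h=Jm$ is formally solved by $h=\sum_{n\ge1}h^{(n)}$, where

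$$h_i^{(n)}=\sum_j\mathcal J_{ij}\sum_{k\ge0}\ \sum_{n_1+\dots+n_k=n-1}\Psi_k(z_j)\big[h_j^{(n_1)},\dots,h_j^{(n_k)}\big].\tag{16}$$

The first term is $h_i^{(1)}=\sum_j\mathcal J_{ij}\mu_j$. Only finitely many terms will be used.

For deterministic $v\in[-1,1]^{2N}$ let $\partial_v=\sum_j(v_j\partial_{\theta_j}+v_{N+j}T^{-1}\partial_{p_j})$. The central estimate, valid for each fixed $n$ and uniformly in $v$, is

$$\max_i\big(\|h_i^{(n)}\|+\|\partial_vh_i^{(n)}\|\big)\prec\eta^{(n+1)/2}.\tag{17}$$

We prove it in four steps.

*Diagrams.* Iterating (16) expresses $h_i^{(n)}$ as a sum over trees with $n$ vertices. Each vertex carries a summed site label $j$ and a map $\Psi_k(z_j)$, where $k$ is its number of children. It also has one incoming edge, carrying $\mathcal J$. The top vertex hangs from an extra root with the fixed label $i$. In $\partial_vh_i^{(n)}$ one vertex is *marked*, and its map is differentiated.

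Fix a tree, the mark if there is one, and $i,t,\omega$. Let $X$ be $T\int_0^te^{-\mathrm i\omega s}(\cdot)\,ds$ applied to this tree term. Then $|X|^{2q}$ is a sum over labellings of $2q$ copies of the tree, all attached to the same root.

Partition the vertices into blocks of equal label. At each vertex that is alone in its block, split the map into its $\mathsf E$-mean and the remainder. Call the vertex *averaged* or *centred* accordingly. There are boundedly many partitions and splittings, so we fix one. Suppose it has:

- $n_a$ averaged vertices, of which $n_*$ are marked;
- $n_c$ centred vertices;
- $n_m$ other vertices, forming $B\le n_m/2$ *multiple* blocks.

*Momenta.* Fix the labels and integrate over the momenta. The result $F(\theta)$ has zero mean in the angle of each centred vertex, because the initial datum of that site occurs nowhere else.

To bound $F$, apply (13) and (14) from the root downwards, using their sum at centred vertices. Regard the integration variable in (14) as the momentum of that vertex. We obtain boundedly many products. In each, a vertex $x$ contributes a factor $R$, a factor $W(p_x-\omega_x)$ and, unless it is averaged, at most a factor $T$. The frequency $\omega_x$ is a linear combination of $\omega$ and the momenta of the strict ancestors of $x$.

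Order the vertices with ancestors first. In each block keep the $W$ of the first vertex, and bound the others by $2T$. Each retained frequency depends only on earlier blocks. We can therefore integrate in reverse order, using $\int e^{-|p|}W(p-\omega)dp\le C\ln N$ for every $\omega$. This gives

$$\sup|F|\le(\ln N)^C\,T^{\,n_c+2n_m-B-n_*}\prod_{\rm edges}R.\tag{18}$$

*Labels.* Regard the blocks and the root as the nodes of a directed graph. Let $\ell$ be its number of loops. By (15) and (5), a loop carries $R_{jj}\le CN^{-3\kappa}\ln N$.

For a centred node with label $j$, let $\rho_j^*$ be the smallest $\rho_{jl}$ over the other nodes. Since $\rho_j^*\le CN$ and $a\ge\kappa$, its factor in (8) is at most $CN^{-\kappa}(\rho_j^*)^{-\kappa/2}\ln N$. The contribution to $\langle|X|^{2q}\rangle$ is therefore at most

$$(\ln N)^C\,T^{\,n_c+2n_m-B-n_*}\,N^{-\kappa(2n_a+3n_c+2n_m+\ell)}\,\Sigma,\tag{19}$$

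where

$$\Sigma=\sum_{\rm labels}\ \prod_{\text{edges, not loops}}\rho^{-a}\prod_{\rm centred}(\rho_j^*)^{-\kappa/2}.$$

Assign weight $2$ to each averaged node, $3/2$ to each centred node, and $1$ to each multiple block and to each loop. We claim that $\Sigma$ is controlled by the total weight:

$$\Sigma\le(\ln N)^CN^{\kappa(2n_a+3n_c/2+B+\ell)}.\tag{20}$$

Group the labellings by the dyadic sizes of all the $\rho$'s between nodes. There are at most $(\ln N)^C$ groups. Within one group, $\rho_{bb'}\asymp N^{x_{bb'}}$ for fixed numbers $x_{bb'}\in[0,1]$. For $x\in[0,1]$, call *clusters* the connected components obtained by joining nodes with $x_{bb'}\le x$. Let $c(x)$ count the clusters that do not contain the root.

A minimal spanning tree for the lengths $x_{bb'}$ has exactly $c(x)$ links longer than $x$. Placing the nodes one by one along it shows that the group contains at most $CN^{\int_0^1c(x)dx}$ labellings.

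Two nodes $b,b'$ can lie in different clusters only for $x<x_{bb'}$. A node $b$ is alone in its cluster exactly for $x<\min_{b'\neq b}x_{bb'}$. The group thus contributes at most $CN^{\int_0^1\psi(x)dx}$, where

$$\psi(x)=\sum_{\mathcal C\not\ni\,\rm root}\Big(1-a\,e_{\mathcal C}-\frac\kappa2\chi_{\mathcal C}\Big).$$

Here $e_{\mathcal C}$ counts the edges entering the cluster $\mathcal C$ from outside. The indicator $\chi_{\mathcal C}$ equals one if $\mathcal C$ is a single centred node. Every vertex descends from the root, so $e_{\mathcal C}\ge1$.

Each summand is at most $\kappa$ times the weight of its cluster:

- If $e_{\mathcal C}\ge2$, the summand is at most $1-2a=4\kappa-1\le\kappa$, and the weight is at least one.
- If $e_{\mathcal C}=1$, the summand is $\kappa(2-\chi_{\mathcal C}/2)$. There are only two kinds of cluster with weight below $2$. A single centred node gives equality. A single multiple block without loops has $e_{\mathcal C}\ge2$, so it does not occur here.

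This proves (20).

*Summation.* Insert (20) in (19), and use $T\ge1$, $1/T\le\eta$ and $B\le n_m/2$. Up to logarithms, we obtain

$$T^{-n_*}(TN^{-\kappa})^{3n_c/2+2n_m-B}\le\eta^{\,n_*+n_c+n_m}.$$

An unmarked averaged vertex vanishes unless it has at least two children. Each copy of the tree therefore contains at most $(n-1)/2$ such vertices. Consequently

$$\langle|X|^{2q}\rangle\le(\ln N)^C\eta^{q(n+1)}.$$

Since $q$ is arbitrary, $|X|\prec\eta^{(n+1)/2}$, uniformly in $i,t,\omega$.

On the overwhelming event $\max_j|p_j|\le N$, the tree term and its time derivative are bounded by a power of $N$. Then $X$ has a polynomial Lipschitz constant in $(t,\omega)$, and is $O(N^C/|\omega|)$. A union bound over the sites and over a grid of polynomial size proves (17).

### 3.4 Stability at finite $N$

We next need a deterministic fact. Write the equations of motion as $\dot z=\mathcal X(z)$. The matrix $D\mathcal X$ has norm at most $2$, and its Lipschitz constant is independent of $N$. Suppose that a curve $y(t)$ and a matrix $Y(t)$ satisfy $Y(0)=1$ and, for $t\le T$,

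$$\|Y\|\le N^2,\qquad|y(0)-z(0)|,\ \ |\dot y-\mathcal X(y)|,\ \ \|\dot Y-D\mathcal X(y)Y\|\ \le N^{-20}.\tag{21}$$

Then, for large $N$ and $t\le T$,

$$|z-y|+\|S-Y\|\le N^{-6}.\tag{22}$$

To see this, consider the interval on which $\|S\|\le2N^2$ and $|z-y|\le N^{-14}$. Since $S$ is symplectic, $\|S^{-1}\|=\|S\|$, so $\|S(t)S(s)^{-1}\|\le4N^4$. Duhamel's formula gives

$$|z-y|\le CN^5(N^{-20}+N^{-28}),\qquad\|S-Y\|\le CN^5(N^{-20}+N^{-12}).$$

These bounds improve the assumed ones. The interval is therefore all of $[0,T]$, and (22) follows.

Now take $g=\sum_{n\le n_0}h^{(n)}$. Let $y(t)$ be the motion of the rotators in the prescribed fields $g_i$, and let $Y=\partial y/\partial z(0)$, including the dependence through $g$.

By (17), with overwhelming probability, $h^{(n)}$ and all its first derivatives in $(\theta,Tp)$ have norm at most $\eta^{n/2}$, for $n\le n_0$. The series of Section 3.2 then converge. Let $m$ denote the spins along $y$. Equation (16) and $(1-JK)\mathcal J=J$ give

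$$(Jm-g)_i=\sum_jJ_{ij}\sum_k\ \sum_{\substack{n_1,\dots,n_k\le n_0\\ n_1+\dots+n_k\ge n_0}}\Psi_k(z_j)\big[h_j^{(n_1)},\dots,h_j^{(n_k)}\big].$$

An integer $n$ has at most $2^n$ compositions. By (12), this residual and its first derivatives in the initial data are $O(T\eta^{n_0/2})$, uniformly in time. Also by (12), the entries of $Y$ are $O(T)$, so $\|Y\|\le CNT$. For $n_0$ large enough, depending only on $\varepsilon$, conditions (21) hold.

Thus (22) applies. For the true motion we obtain

$$\max_i\|u_i\|_1\prec\eta,\qquad\max_i\|h_i-h_i^{(1)}\|\prec\eta^{3/2},\tag{23}$$

and, with overwhelming probability,

$$\sup_{t\le T}\|S(t)\|\le N^2.\tag{24}$$

It remains to prove (10). Up to the error (22), the rows of $M-M_0$ are the gradients in $(\theta,Tp)$ of $u_i(t)$ and $T\dot u_i(t)$ along $y$. By (12) and (17), $\max_i\|\partial_vu_i\|_1\prec\eta$, uniformly in $v$.

Choose the components of $v$ to be independent random signs. For any vector $w$, the Paley–Zygmund inequality gives $|v\cdot w|\ge|w|/2$ with probability at least $3/16$. Fubini's theorem then shows that the largest row norm, over all $t\le T$, is $\prec\eta$.

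For the columns, let $\Omega$ be the standard symplectic matrix. Then

$$(M-M_0)^{\mathsf T}=\Omega(M^{-1}-M_0^{-1})\Omega^{-1},$$

and $M(t)^{-1}$ is the backward tangent matrix starting from $z(t)$. The canonical measure is invariant under the flow and under $p\to-p$. At each fixed $t$, the largest column norm therefore has the same law as the largest row norm. A polynomial grid in $t$, together with (24), completes the proof of (10).

### 3.5 Lyapunov exponents

Let $\mathcal B_k$ be the event $\sup_{t\le T}\|S(t)\|>kN^2$. By (24), the canonical probability of $\mathcal B_1$ is smaller than any power of $N$. We transfer this statement to the energy shell $E=NU$.

In terms of the angles and the direction $\hat p=p/|p|$, the measure $\delta(H-E)\,dz$ is a constant times $(E-V)_+^{N/2-1}d\theta\,d\hat p$. This density increases with $E$.

Raising $E$ by at most $N^{-42}$, at fixed $(\theta,\hat p)$, moves a point by less than $N^{-20}$. Apply (22) with the displaced trajectory as $y$. It shows that a point of $\mathcal B_2$ is carried into $\mathcal B_1$. Therefore

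$$\mathrm{Prob}_{\beta_N}(\mathcal B_1)\ge cN^{-42}\,\pi_{\beta_N}(E)\,\mathrm{Prob}_E(\mathcal B_2).$$

By (9), the microcanonical probability of $\mathcal B_2$ is also smaller than any power of $N$.

In either ensemble, cut the trajectory into intervals of length $T$. Let $\varphi$ be the asymptotic fraction of these intervals that start in $\mathcal B_2$. Birkhoff's theorem shows that $\varphi$ exists almost surely and has mean $\mathrm{Prob}(\mathcal B_2)$. By Markov's inequality, $\varphi\le1/N$ with overwhelming probability. Since always $\|S(T)\|\le e^{2T}$, we have

$$\lambda_{max}\le\frac{\ln(2N^2)}T+2\varphi.$$

As $T=N^{\kappa-\varepsilon}$ and $\varepsilon$ is arbitrarily small, the bound (3) is proved.

## 4 Resonances

We now show that the time scale in (10) cannot be extended. For every $0\le\alpha<d$ and every $\varepsilon'>0$,

$$\Delta(N^{\kappa+\varepsilon'})\to\infty\quad\text{in probability}.\tag{25}$$

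The mechanism differs on the two branches of (2).

### 4.1 The case $\alpha/d\le1/3$

Here $\eta=(T^3/N)^{1/2}$. By the counting rule, with probability tending to one, at least $cN/T$ sites have $|\theta_j|\le1/4$ and $|p_j|\le1/(4T)$. Let $i$ be one of them.

The leading term of $T\dot u_i(T)$ is $T\,\mathrm{Im}\int_0^Th_i^{(1)}\bar\mu_i\,dt$. By (12), (17) and the argument with random signs, the remainder has gradient $\prec\eta^{3/2}$.

For any other site $j$ of the group, the phase of $\mu_j(s)\bar\mu_i(t)$ lies in $[-1,1]$ for all $s,t\le T$. Since the kernel of $K$ is nonnegative, the derivative of the leading term with respect to $\theta_j$ is

$$T\,\mathrm{Re}\int_0^T(\mathcal J_{ij}\mu_j)\bar\mu_i\,dt\ \ge\ T^2J_{ij}\cos1\ \ge\ cT^2/N.$$

Summing squares gives $T|\nabla_\theta p_i(T)|\ge c\eta$, so the order of (10) is attained. In $\Delta(N^{1/3+\varepsilon'})$ the same derivatives have weight $N^{1/3+\varepsilon'}$ instead of $T$. Choosing $\varepsilon\le\varepsilon'$ gives $\Delta\ge cN^{\varepsilon'/2}$, which proves (25).

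### 4.2 The case $1/3<\alpha/d<1$

Two isolated nearest neighbours form a pendulum, with instability rate

$$\gamma=(2/\tilde N)^{1/2}\asymp N^{-\kappa}.$$

We show that this instability survives in the full system. For the tangent vector starting from a unit displacement of $\theta_i$, let

$$A(t)=\sup_{t'\le t}\big(|\delta\theta(t')|^2+\gamma^{-2}|\delta p(t')|^2\big)^{1/2}.$$

Free rotators have $A=1$. We claim that there is $b>0$ such that, with probability tending to one, some site $i$ satisfies

$$A(t)\ge\tfrac14e^{\gamma t}\qquad\text{for all }0\le t\le T_1:=b\gamma^{-1}\ln N.\tag{26}$$

This implies (25), because $\Delta(N^{\kappa+\varepsilon'})\ge A(T_1)-1\ge N^b/4-1$ for large $N$.

Choose $\varepsilon$ with $0<9\varepsilon<\min(1-3\kappa,\kappa)$, and set $b=\varepsilon/18$. By (5), $\sigma^2T^3\le N^{-9\varepsilon}$. Cover $[0,T_1]$ by $O(N^\varepsilon\ln N)$ windows of length $T$. By stationarity, the estimates of Section 3 hold in all windows simultaneously, with initial data taken at the start of each window.

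*Choice of the pair.* Fix at least $N/3$ disjoint nearest-neighbour pairs $(i,i')$. Put $\phi=\theta_i-\theta_{i'}-\pi$, modulo $2\pi$. Call a pair *resonant* if $|\phi|+|\dot\phi|/\gamma\le N^{-2b}$ at time zero. By the counting rule, with probability tending to one, there are at least $c\gamma N^{1-4b}$ resonant pairs.

For $k\in\{i,i'\}$ define

$$Q_k=\sum_{l\ne i,i'}R_{kl}^2\,W(p_l-p_k)^2.$$

Given $p_i$ and $p_{i'}$, the mean of $T^2Q_k$ is at most $C\sigma^2T^3$. Call a pair *noisy* if $|p_i-p_{i'}|\le\gamma$ and $\max_kT^2Q_k>\eta^3$. By Markov's inequality this has probability at most $C\gamma N^{-9\varepsilon/2}$.

The expected number of pairs that are noisy at the start of some window is thus $O(\gamma N^{1-7\varepsilon/2}\ln N)$, which is $o(\gamma N^{1-4b})$. With probability tending to one, we can choose a resonant pair that is noisy at none of these times.

*Action of the other rotators.* Consider a window starting with $|p_i-p_{i'}|\le\gamma$, so that $TQ_k^{1/2}\le\eta^{3/2}$. Let $k'$ be the partner of $k$. The external field $h_k^{ext}=h_k-J_{kk'}m_{k'}$ equals

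$$(h_k-h_k^{(1)})-J_{kk'}(m_{k'}-\mu_{k'})+\sum_{l=i,i'}(\mathcal J_{kl}-J_{kl})\mu_l+\sum_{l\ne i,i'}\mathcal J_{kl}\mu_l.$$

We estimate these terms in $|\cdot|_{p_k}$. By (23), the first is $\prec\eta^{3/2}$ and the second is $\prec\gamma^2T^2\eta\le\eta^{3/2}$. By (15), the third is at most $C\sigma^2T^2\le\eta^{3/2}$.

For fixed momenta and time, the integral defining the fourth has the form $\sum_lc_le^{\mathrm i\theta_l}$, with $\sum|c_l|^2\le4T^2Q_k$. By (7) and a grid in time, it is also $\prec\eta^{3/2}$. Hence, simultaneously for all such pairs and windows, with overwhelming probability,

$$|h_k^{ext}|_{p_k}\le\xi:=N^{-17\varepsilon/8}.$$

By (11), the external impulse on rotator $k$ over any initial part of the window is at most $C\xi/T$.

In the tangent equation for $\delta p_k$, the external terms are

$$-\mathrm{Re}(h_k^{ext}\bar m_k)\,\delta\theta_k+\sum_{l\ne i,i'}J_{kl}\,\mathrm{Re}(m_l\bar m_k)\,\delta\theta_l.$$

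Integrate them from the start of the window to time $t$. By (11), the first gives at most $C\xi A(t)/T$. In the second, integrate $\mu_l\bar\mu_k$ by parts, use (23), and apply the Schwarz inequality in $l$. The result is at most $CQ_k^{1/2}A(t)\le C\xi A(t)/T$.

The sum of $C\xi/T$ over all windows is at most $C\gamma N^{-\varepsilon/8}\ln N\le\gamma N^{-2b}$.

*The pendulum.* Use the time $s=\gamma t$, and put $x=\delta\theta_i-\delta\theta_{i'}$. As long as the windows start with $|\phi'|\le1$, we have shown that

$$\phi''=\sin\phi+\zeta_0',\qquad x''=x\cos\phi+\zeta_1',$$

where $\zeta_0(0)=\zeta_1(0)=0$, $|\zeta_0|\le N^{-2b}$ and $|\zeta_1|\le N^{-2b}A$. Gronwall's inequality gives

$$|\phi|+|\phi'-\zeta_0|\le2N^{-2b}e^s\le2N^{-b}.$$

The condition $|\phi'|\le1$ therefore persists up to $T_1$.

Since $x(0)=1$ and $x'(0)=0$, variation of constants gives

$$x(s)=\cosh s+\int_0^s\big[\cosh(s-s')\,\zeta_1+\sinh(s-s')(\cos\phi-1)\,x\big]ds'.$$

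We have $|x|\le\sqrt2A$, and $A$ is nondecreasing. The integral is thus at most $CN^{-2b}e^sA\le CN^{-b}A$ in absolute value. Hence $(\sqrt2+o(1))A\ge\cosh s$, which proves (26).

## 5 Conclusions

We have proved that the maximal Lyapunov exponent of the α-XY model vanishes in the thermodynamic limit, for every $\alpha<d$ and every energy above the critical one. It is at most $N^{-\kappa+o(1)}$, with $\kappa$ given by (2). For $\alpha/d\le1/3$, which includes the HMF model, this bound has the predicted exponent $1/3$.

Equations (10) and (25) show that, in the canonical ensemble, $\kappa$ is exactly the exponent of the time over which the tangent flow stays close to the free one. It depends on $\alpha$ and $d$ only through their ratio, and it is independent of the temperature. This is the kind of universality observed in [3,5].

For $\alpha/d>1/3$, the rate in (26) exceeds the prediction (1) by a power of $N$. The theories behind (1) treat the Hessian as a rapidly decorrelating noise, whereas a resonant pair stays coherent for a time of order $\tilde N^{1/2}$. Both laws can be compared with the empirical fit $[1-(\alpha/d)^2]/[3+(\alpha/d)^2/2]$ published in [5]:

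| $\alpha/d$ | fit of [5] | eq. (2) | eq. (1) |
|---|---|---|---|
| 0.4 | 0.27 | 0.30 | 0.33 |
| 0.6 | 0.20 | 0.20 | 0.27 |
| 0.8 | 0.11 | 0.10 | 0.13 |

The fit is closer to (2), although Firpo and Ruffo [8] attribute its deviation from (1) to finite-size effects.

Our lower bounds hold for finite times, so they do not exclude (1) for the infinite-time exponent. We conjecture that resonances are renewed often enough to give $\lambda_{max}=N^{-\kappa+o(1)}$. A proof would require a positive lower bound on $\lambda_{max}$, which we have not obtained. The critical point and the ordered phase also lie outside the present method, which relies on $\beta<2$.
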